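\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\scp}[2]{\left\langle #1,\, #2 \right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dt}{\Delta t}
\newcommand{\dx}{\Delta x}
\newcommand{\eps}{\varepsilon}
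\newcommand{\RK}{\mathrm{RK}_p}
\newcommand{\fnum}{f^{\mathrm{num}}}

\title{Strongly Stable Explicit Runge--Kutta Methods of Arbitrary Order
       for Nonlinear Semibounded Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solutions of an ordinary differential equation with a semibounded right hand side
have non-increasing norm. Many popular explicit Runge--Kutta methods are known to
violate this property on smooth nonlinear problems, however small the time step.
Here, an explicit Runge--Kutta method of order $p$ with $\OO(p^2)$ stages is
constructed for every $p$, and it is proven to be strongly stable for every smooth
semibounded operator. The admissible time step is uniform in time and depends only
on bounds for finitely many derivatives on a ball. The same method is strongly
stable under a restriction $\dt \leq c_p/L$ involving only the Lipschitz constant
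if the operator is energy conservative, possibly up to a linear dissipative part.
An extension to nonlinear dissipation yields Runge--Kutta discontinuous Galerkin
schemes of any order in space and time for nonlinear scalar conservation laws whose
$L^2$ norm does not increase under a standard CFL condition. No limiter, filter,
or relaxation parameter is used.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Energy estimates are available for many semidiscretisations of hyperbolic partial
differential equations, for instance those based on summation by parts \cite{SN14}.
Discontinuous Galerkin (DG) methods for nonlinear scalar conservation laws dissipate
the $L^2$ norm for every polynomial degree, as shown by Jiang and Shu \cite{JS94}.
In all these cases, the result is an ordinary differential equation (ODE) $u' = g(u)$
with $\scp{u}{g(u)} \leq 0$. It is usually solved by an explicit Runge--Kutta method
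\cite{CS01}, and the estimate is useful for the computed solution only if that method
inherits it. This property is called strong stability.

For linear operators with constant coefficients, strong stability is well understood,
and it is attained by explicit methods of any order \cite{Tad02,SS19,AAJ23}. For
nonlinear operators, the theory of strong stability preserving (SSP) methods
\cite{GKS11,Hig05} requires a strongly stable explicit Euler step. This fails as soon
as $g$ is energy conservative and non-zero.

The nonlinear problem was taken up by Ranocha \cite{Ran21}. He showed that many SSP
methods of order at least two increase the norm for smooth, energy conservative
operators and arbitrarily small time steps. He also found first order methods that are
strongly stable for $\dt \leq c/L$, where $L$ is the Lipschitz constant, and suggested
that an added dissipative mechanism might be necessary for explicit schemes. Ranocha
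and Ketcheson \cite[Section~4.2]{RK20} then gave methods of orders two and three that
are strongly stable for analytic $g$ if $\dt$ is below a threshold that may depend on
$g$ and on the current value of the solution. That is the closest earlier result. It
leaves open whether higher orders are possible and whether one time step works for a
whole trajectory, let alone under a CFL condition.

Other approaches leave the class of explicit Runge--Kutta methods. They use
algebraically stable implicit schemes \cite{BB79}, solution dependent relaxation
parameters \cite{Ket19,RSDPK20}, superviscosity and filters \cite{SS22}, or limiters
\cite{LGJS26,Sun26}. The difficulties in the analysis of unmodified explicit DG schemes,
and the results available for them, are discussed in \cite[Section~1]{Sun26}.

In this article, it is shown that explicit Runge--Kutta methods suffice at every order.
For each $p \in \N$, one method $\RK$ with constant coefficients, order at least $p$,
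and at most $(5p+2)(2p+1)$ stages is constructed. It is strongly stable
\begin{itemize}
  \item for every semibounded $g$ of class $C^{2p+1}$, with a time step that is uniform
        in time and controlled by the derivatives of $g$ on a ball
        (Theorem~\ref{thm:smooth}),
  \item for $\dt \leq c_p/L$ if $g$ is merely Lipschitz continuous and energy
        conservative, and likewise in the presence of linear or suitable nonlinear
        dissipation (Theorem~\ref{thm:lipschitz} and Corollary~\ref{cor:conservative}),
  \item and for the standard DG semidiscretisations of nonlinear scalar conservation
        laws with the Lax--Friedrichs flux, or with the Godunov flux for uniformly convex
        problems, under the usual CFL scaling (Theorem~\ref{thm:dg}).
\end{itemize}

The construction starts from a predictor whose energy error is linear in certain
residuals. The identity defining the dissipation rate of $g$, used at two nearby points,
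allows these linear terms to be cancelled exactly by further evaluations of $g$. The
same device subtracts a multiple of the squared residuals, which absorbs the quadratic
terms that remain.

Several ingredients are taken from elsewhere. The predictor is, up to the choice of
nodes, the approximate Taylor method of Baeza et al.\ \cite{BBMRZ17,BBMRZ18}. Its energy
balance is computed as for Gauss collocation \cite[Section~IV.2]{HLW06}. Errors are
measured by integrating back and forth, as in \cite{DL03}, and the correction traverses
the stages in reverse order like a discrete adjoint \cite{SS16}. Dominating the energy
error by a high order dissipative term is the idea of superviscosity \cite{SS22}, and
producing dissipation from differences of slopes underlies the first order scheme of
\cite{Ran21}.

Notation is fixed in section~\ref{sec:review}. The methods and their energy balance are
derived in section~\ref{sec:construction}. Smooth operators are treated in
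section~\ref{sec:smooth}, Lipschitz continuous ones in section~\ref{sec:lipschitz}, and
conservation laws in section~\ref{sec:dg}. The scope and the limitations of the results
are discussed in section~\ref{sec:summary}.

\section{Brief Review of Strong Stability and Runge--Kutta Methods}
\label{sec:review}

Let $\HH$ be a real Hilbert space, $g\colon \HH \to \HH$, and
\begin{equation}
\label{eq:ode}
  u'(t) = g\bigl(u(t)\bigr), \qquad u(0) = u_0.
\end{equation}
The time step is abbreviated as $h = \dt > 0$. The order $p \in \N$ is fixed. Up to
section~\ref{sec:lipschitz}, $C$ denotes positive constants that depend only on $p$.
The same holds for the constants in $\OO(\cdot)$, except in statements on the order
of accuracy.

\subsection{Strong Stability}

\begin{definition}
  The \emph{dissipation rate} of $g$ is $\varphi(u) = -\scp{u}{g(u)}$. The operator $g$
  is \emph{semibounded} if $\varphi \geq 0$ and \emph{conservative} if $\varphi = 0$.
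  A time step from $u_0$ to $u_+$ is \emph{strongly stable} if
  $\norm{u_+} \leq \norm{u_0}$.
\end{definition}

Write $\delta g(Y,z) = g(Y+z) - g(Y)$ and
$\delta\varphi(Y,z) = \varphi(Y+z) - \varphi(Y)$. Subtracting the definitions of
$\varphi(Y+z)$ and $\varphi(Y)$ gives
\begin{equation}
\label{eq:key}
  \scp{g(Y)}{z}
  = -\scp{Y}{\delta g(Y,z)} - \scp{z}{\delta g(Y,z)} - \delta\varphi(Y,z).
\end{equation}
For a conservative and Lipschitz continuous $g$, the last term vanishes and the second
to last is quadratic in $z$. Hence, an inner product with the slope $g(Y)$ can be traded
for an inner product with $Y$, at the price of one evaluation of $g$.

\subsection{Runge--Kutta Methods}

An explicit Runge--Kutta method with $s$ stages has the form
\begin{equation}
  Y_i = u_0 + h \sum_{j<i} a_{ij} \, g(Y_j), \qquad
  u_+ = u_0 + h \sum_{i=1}^s b_i \, g(Y_i).
\end{equation}
An \emph{increment} is $h$ times a linear combination of slopes computed so far, with
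coefficients independent of $g$, $u_0$, and $h$. An algorithm is an explicit
Runge--Kutta method if its result and all arguments of $g$ are of the form $u_0$ plus
an increment. Induction over the stages shows the following.

\begin{lemma}
\label{lem:ball}
  Consider an explicit Runge--Kutta method and a bounded family of its increments, all
  with coefficients depending only on $p$. Let $\norm{\cdot}_*$ be any norm and suppose
  that $\norm{g(u)}_* \leq G$ whenever $\norm{u - u_0}_* \leq \rho$. If $hG/\rho$ is
  below a constant depending only on $p$, these increments and all $Y_i - u_0$ have
  $*$-norm at most $ChG \leq \rho$.
\end{lemma}

\subsection{Polynomials and Finite Differences}

Let $\tau_k$ and $\omega_k > 0$, $k = 1, \dots, 2p+1$, be the nodes and weights of the
Gauss--Legendre rule on $[0,1]$. Sums over $k$ always run through these nodes. The
weights sum to one, and $1 - \tau_k$ is again a node. By Lagrange interpolation, the
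coefficients of a vector valued polynomial of degree at most $m \leq 2p$ are bounded by
$C$ times its largest value at any $m+1$ of the nodes. This holds for every seminorm.

Let $\lambda_{jk}$ be the coefficient of $t^j$ in the Lagrange basis polynomial
belonging to $\tau_k$. Then $\sum_k \lambda_{jk} F(\tau_k)$ is the coefficient of $t^j$
in $F$ for all polynomials $F$ of degree at most $2p$. By Taylor's theorem, every vector
valued $F \in C^{2p}[0,1]$ satisfies
\begin{equation}
\label{eq:fd}
  \norm{ \sum_k \lambda_{jk} F(\tau_k) - \frac{F^{(j)}(0)}{j!} }
  \leq C \max_{[0,1]} \norm{F^{(2p)}},
  \qquad 0 \leq j < p.
\end{equation}

\section{Explicit Methods of Arbitrary Order}
\label{sec:construction}

\subsection{Construction}

The methods consist of two building blocks. The first one approximates the Taylor
polynomial of a solution in the scaled time $t \in [0,1]$.

\begin{definition}
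  For $x_0 \in \HH$ and $\eta \in \{h, -h\}$, set recursively
  \begin{equation}
  \label{eq:sweep}
    X^{[j]}(t) = \sum_{i=0}^j x_i t^i, \qquad
    x_{j+1} = \frac{\eta}{j+1} \sum_k \lambda_{jk} \, g\bigl( X^{[j]}(\tau_k) \bigr),
    \quad j = 0, \dots, p-1.
  \end{equation}
  The polynomial $X = X^{[p]}$ is the \emph{sweep} $S_\eta(x_0)$.
\end{definition}

The second one applies \eqref{eq:key} to all slopes of a sweep. Its purpose is to
convert $\sum_i \scp{x_i}{\beta_i}$ into a single inner product with $x_0$.

\begin{definition}
  Let $X = S_\eta(x_0)$ and $\beta = (\beta_0, \dots, \beta_p) \in \HH^{p+1}$.
  For $j = p-1, \dots, 0$, set $z_j = \beta_{j+1}/(j+1)$, using the current value of
  $\beta_{j+1}$, and overwrite
  \begin{equation}
  \label{eq:pullback}
    \beta_i \leftarrow \beta_i
    - \eta \sum_k \lambda_{jk} \tau_k^i \, \delta g\bigl( X^{[j]}(\tau_k), z_j \bigr),
    \qquad i = 0, \dots, j.
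  \end{equation}
  The final value of $\beta_0$ is the \emph{pull-back} $T_X(\beta)$.
\end{definition}

\begin{definition}
\label{def:method}
  Let $t_l = l/p$ for $l = 1, \dots, p$, and $0^0 = 1$. One step of the method $\RK$
  is given as follows.
  \begin{enumerate}
    \item Sweep forwards, backwards, and forwards again:
    \begin{equation}
      U = S_h(u_0), \qquad y = U(1), \qquad V = S_{-h}(y), \qquad
      W = S_h\bigl( V(1) \bigr).
    \end{equation}
    \item With $V_k = V(\tau_k)$, compute the residuals
    \begin{equation}
    \label{eq:residuals}
      r = u_0 - V(1), \qquad
      d_k = V'(\tau_k) + h \, g(V_k), \qquad
      e_l = W(t_l) - V(1 - t_l).
    \end{equation}
    \item Compute $\xi = T_W(\beta^W)$, where $\beta^W_i = -2 \sum_l t_l^i e_l$.
    \item Compute $\zeta = T_V(\beta^V)$, where
    \begin{equation}
    \label{eq:betaV}
      \beta^V_i = r + \xi + 2 \sum_l (1 - t_l)^i e_l
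      + \sum_k \omega_k \Bigl( \tau_k^i \bigl( d_k + 2h \, \delta g(V_k, d_k) \bigr)
                               - 2 i \tau_k^{i-1} d_k \Bigr).
    \end{equation}
    \item Set $u_+ = y + \zeta$.
  \end{enumerate}
  The arguments of $g$ occurring here, together with the points $W(\tau_k)$, are called
  the \emph{states} of the step.
\end{definition}

\subsection{Order of Accuracy}

\begin{theorem}
\label{thm:order}
  The scheme $\RK$ is an explicit Runge--Kutta method with at most $(5p+2)(2p+1)$
  stages and order at least $p$.
\end{theorem}

\begin{proof}
  In each sweep, $x_0$ is $u_0$ plus an increment and $x_1, \dots, x_p$ are increments.
  Thus, the residuals \eqref{eq:residuals} are increments, and so are all $\beta_i$,
  all $z_j$, $\xi$, and $\zeta$. Every argument of $g$ and $u_+$ therefore have the
  required form. Each of the three sweeps and two pull-backs needs at most $p(2p+1)$
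  new slopes. The remaining ones are $g(V_k)$ and $g(V_k + d_k)$.

  Let $g$ be smooth on a finite dimensional space, and let $x$ be the solution of
  $x' = g(x)$ with $x(0) = x_0$. It is claimed that
  \begin{equation}
  \label{eq:taylor}
    x_j = \frac{\eta^j x^{(j)}(0)}{j!} + \OO(h^{p+1}), \qquad j = 0, \dots, p,
  \end{equation}
  uniformly for bounded $x_0$. Suppose this holds up to the index $j < p$, and let $Z$
  be the Taylor polynomial of degree $j$ of $x$. Then
  $g(X^{[j]}(\tau_k)) = F(\tau_k) + \OO(h^{p+1})$ with $F(t) = g(Z(\eta t))$. Here,
  $F^{(2p)} = \OO(h^{2p})$, and $F^{(j)}(0) = \eta^j x^{(j+1)}(0)$ because $Z$ and $x$
  agree to order $j$. Now \eqref{eq:fd} gives \eqref{eq:taylor} for $j+1$.

  Consequently, $X(t) = x(\eta t) + \OO(h^{p+1})$ in $C^1[0,1]$. With the solution $u$
  of \eqref{eq:ode}, the polynomials $U(t)$, $V(1-t)$, and $W(t)$ all equal
  $u(ht) + \OO(h^{p+1})$, and $V' = -h \, g(V) + \OO(h^{p+1})$. Hence, all residuals
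  are $\OO(h^{p+1})$. Since $g$ is locally Lipschitz continuous, so are $\xi$ and
  $\zeta$. This yields $u_+ = u(h) + \OO(h^{p+1})$.
\end{proof}

\subsection{Energy Balance}

The physical dissipation during one step and the size of the residuals are measured by
\begin{equation}
  \Phi = h \sum_k \omega_k \varphi(V_k), \qquad
  \eps^2 = \sum_k \omega_k \norm{d_k}^2 + \sum_l \norm{e_l}^2.
\end{equation}
The polynomial $E(t) = W(t) - V(1-t)$ has degree at most $p$, vanishes at zero, and
takes the values $e_l$ at $t_l$. Therefore,
\begin{equation}
\label{eq:E}
  \text{the coefficients of $E$ and its values on $[0,1]$ have norm at most $C\eps$.}
\end{equation}
For a sweep $X$, define
\begin{equation}
  \Lambda_j(X,z) = \sum_k \lambda_{jk} \, \delta\varphi\bigl( X^{[j]}(\tau_k), z \bigr).
\end{equation}
Let $\Gamma$ be the largest modulus of the numbers $\delta\varphi(V_k, d_k)$ and
$\Lambda_j(X, z_j)$, where $X \in \{V, W\}$, $0 \leq j < p$, and $z_j$ is taken from the
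pull-back along $X$. For conservative operators, $\Phi = \Gamma = 0$.

\begin{proposition}
\label{pro:energy}
  Let $g$ have Lipschitz constant $L$ on a set containing the states. If $hL$ is below
  a constant depending only on $p$, then $\norm{z_j} \leq C\eps$ in both pull-backs and
  \begin{equation}
  \label{eq:energy}
    \norm{u_+}^2 - \norm{u_0}^2 \leq -2\Phi - (2 - ChL) \, \eps^2 + Ch\Gamma.
  \end{equation}
\end{proposition}

The proof rests on the following property of the pull-back.

\begin{lemma}
\label{lem:pullback}
  Let $X = S_\eta(x_0)$ and $\norm{\beta_i} \leq a$ for all $i$. Suppose that $g$ has
  Lipschitz constant $L \leq 1/h$ on the set of its arguments in \eqref{eq:pullback}.
  Then $\norm{z_j} \leq Ca$, $\norm{T_X(\beta) - \beta_0} \leq ChLa$, and
  \begin{equation}
    \scp{x_0}{T_X(\beta)}
    = \sum_{i=0}^p \scp{x_i}{\beta_i} + \OO(hLa^2)
      + \eta \sum_{j=0}^{p-1} \Lambda_j(X, z_j).
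  \end{equation}
\end{lemma}

\begin{proof}
  The update \eqref{eq:pullback} changes each $\beta_i$ by at most $ChL\norm{z_j}$.
  The two bounds follow by induction. Fix $j$ and put
  $Y_k = X^{[j]}(\tau_k) = \sum_{i \leq j} \tau_k^i x_i$. For the current value of
  $\beta_{j+1}$, equations \eqref{eq:sweep} and \eqref{eq:key} give
  \begin{align*}
    \scp{x_{j+1}}{\beta_{j+1}}
    &= \eta \sum_k \lambda_{jk} \scp{g(Y_k)}{z_j} \\
    &= -\sum_{i=0}^j \scp{x_i}{\eta \sum_k \lambda_{jk} \tau_k^i \, \delta g(Y_k, z_j)}
       + \OO\bigl( hL\norm{z_j}^2 \bigr) - \eta \Lambda_j(X, z_j).
  \end{align*}
  Thus, $\sum_{i \leq j} \scp{x_i}{\beta_i}$ after the update equals
  $\sum_{i \leq j+1} \scp{x_i}{\beta_i}$ before the update plus
  $\eta \Lambda_j(X, z_j) + \OO(hLa^2)$. Summing over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:energy}]
  The sweeps $U$ and $W$ use the same step, and their initial values differ by $r$.
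  By induction in \eqref{eq:sweep}, their other coefficients differ by
  $\OO(hL\norm{r})$. Hence, $e_p = W(1) - U(1) = -r + \OO(hL\norm{r})$ and, for
  small $hL$,
  \begin{equation}
  \label{eq:r}
    \norm{r}^2 \leq 2 \norm{e_p}^2.
  \end{equation}
  Lemma~\ref{lem:pullback} applies to both pull-backs with $a = C\eps$. It yields first
  $\xi = -2 \sum_l e_l + \OO(hL\eps)$ and then, by \eqref{eq:betaV} with $i = 0$,
  \begin{equation}
    \zeta = r + \bar d + \OO(hL\eps), \qquad \bar d = \sum_k \omega_k d_k.
  \end{equation}
  Using \eqref{eq:r} and $\lVert \bar d \rVert^2 \leq \sum_k \omega_k \norm{d_k}^2$,
  \begin{equation}
  \label{eq:zeta}
    \norm{\zeta}^2 - \norm{r}^2
    \leq \norm{r}^2 + 2 \lVert \bar d \rVert^2 + ChL\eps^2
    \leq (2 + ChL) \, \eps^2.
  \end{equation}

  In the rest of the proof, $\simeq$ means equality up to $\OO(hL\eps^2 + h\Gamma)$.
  Since $W(0) = V(1)$ and $V(0) = y$, Lemma~\ref{lem:pullback} gives
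  \begin{align*}
    \scp{V(1)}{\xi} &\simeq -2 \sum_l \scp{W(t_l)}{e_l}, \\
    \scp{y}{\zeta} &\simeq \scp{V(1)}{r + \xi} + 2 \sum_l \scp{V(1-t_l)}{e_l} \\
    &\quad + \sum_k \omega_k \Bigl( \scp{V_k}{d_k} + 2h \scp{V_k}{\delta g(V_k,d_k)}
                                  - 2 \scp{V'(\tau_k)}{d_k} \Bigr).
  \end{align*}
  By \eqref{eq:key}, $h \scp{V_k}{\delta g(V_k,d_k)} \simeq -h \scp{g(V_k)}{d_k}$.
  Inserting the definitions of $d_k$ and $e_l$ leads to
  \begin{equation}
  \label{eq:yzeta}
    \scp{y}{\zeta} \simeq \scp{V(1)}{r} + \sum_k \omega_k \scp{V_k}{d_k} - 2\eps^2.
  \end{equation}

  On the other hand, $q(t) = \norm{V(t)}^2$ is a polynomial of degree at most $2p$ with
  \begin{equation}
  \label{eq:qprime}
    q'(\tau_k) = 2 \scp{V_k}{d_k} + 2h \varphi(V_k).
  \end{equation}
  The quadrature is exact for $q'$. Together with $u_0 = V(1) + r$, this gives
  \begin{equation}
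  \label{eq:predictor}
    \norm{y}^2 - \norm{u_0}^2
    = -2\Phi - 2 \sum_k \omega_k \scp{V_k}{d_k} - 2 \scp{V(1)}{r} - \norm{r}^2.
  \end{equation}
  Adding $2 \scp{y}{\zeta} + \norm{\zeta}^2$ and using \eqref{eq:yzeta}, the terms that
  are linear in the residuals cancel:
  \begin{equation}
  \label{eq:balance}
    \norm{u_+}^2 - \norm{u_0}^2 \simeq -2\Phi - 4\eps^2 + \norm{\zeta}^2 - \norm{r}^2.
  \end{equation}
  Now \eqref{eq:energy} follows from \eqref{eq:zeta}.
\end{proof}

\begin{remark}
  The case $p = 1$ can be checked by hand. For $g(u) = \mathrm{i} u$ on $\mathbb{C}$,
  $u_0 = 1$, and $z = \mathrm{i} h$, one finds $r = z^2$, $e_1 = -z^2(1+z)$,
  $d_k = -\tau_k z^2 (1+z)$, and
  $u_+ = 1 + z + \frac12 z^2 + \frac16 z^3 - 3z^4 - \frac83 z^5$. Both sides of
  \eqref{eq:balance} have the leading term $-\frac{73}{12} h^4$.
\end{remark}

\section{Smooth Operators}
\label{sec:smooth}

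\begin{theorem}
\label{thm:smooth}
  For every $p \in \N$, there is a constant $c_p > 0$ with the following property.
  Let $R, L > 0$ and let $g$ be semibounded and of class $C^{2p+1}$ with
  \begin{equation}
    \norm{g^{(j)}(u)} \leq L R^{1-j}
    \qquad \text{for } \norm{u} \leq 3R, \quad j = 1, \dots, 2p+1.
  \end{equation}
  If $\norm{u_0} \leq R$ and $\dt \leq c_p / L$, the method $\RK$ satisfies
  \begin{equation}
  \label{eq:stable}
    \norm{u_+}^2 + \dt \sum_k \omega_k \varphi(V_k) \leq \norm{u_0}^2.
  \end{equation}
  In particular, the norm of the numerical solution is non-increasing for all time.
\end{theorem}

In finite dimensions, every smooth semibounded $g$ satisfies the hypothesis for each $R$
and a suitable $L$. The theorem will be deduced from a local version, in which only the
dissipation rate has to be smooth.

\begin{proposition}
\label{pro:local}
  Let $0 < \rho \leq R$ and $\norm{u_0} \leq R$. Suppose that, on the closed ball of
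  radius $2\rho$ around $u_0$, the operator $g$ has Lipschitz constant $L$, its
  dissipation rate is non-negative and of class $C^{2p+1}$, and
  \begin{equation}
  \label{eq:local}
    \norm{g} \leq L\rho, \qquad \norm{\varphi'} \leq L\rho, \qquad
    \norm{\varphi^{(j)}} \leq L R^{2-j}, \quad j = 2, \dots, 2p+1.
  \end{equation}
  Then \eqref{eq:stable} holds whenever $hL$ is below a constant depending only on $p$.
\end{proposition}

Assume these hypotheses, and let $hL$ be small. By Lemma~\ref{lem:ball}, the states and
the curves $X^{[j]}([0,1])$, $X \in \{V,W\}$, $0 \leq j \leq p$, lie in the ball $B$ of
radius $\rho$ around $u_0$. Moreover, $\eps \leq ChLR$ and $\Phi \leq 2hLR^2$. Thus, it
can be assumed that
\begin{equation}
\label{eq:theta}
  \vartheta := \left( \frac{\Phi + R\eps}{R^2} \right)^{1/(2p)} \leq 1.
\end{equation}
If $\eps = 0$, then $\Gamma = 0$ and Proposition~\ref{pro:energy} gives the claim.
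Hence, let $\eps > 0$.

The finite differences $\Lambda_j$ have truncation errors that are not quadratic in the
residuals. They are controlled by the next lemma, which expresses that a polynomial
curve of almost constant norm is almost stationary.

\begin{lemma}
\label{lem:slow}
  For $X \in \{V, W\}$, the coefficients of $X$ satisfy
  $\norm{x_i} \leq CR\vartheta^i$, $i = 1, \dots, p$.
\end{lemma}

\begin{proof}
  By \eqref{eq:qprime} and $\norm{V_k} \leq 2R$, one has
  $\abs{q'(\tau_k)} \leq C(R\eps + \Phi) = CR^2\vartheta^{2p}$ at all nodes. The same
  bound follows for the coefficients of $q'$. Since $q$ has degree at most $2p$ and
  $\vartheta \leq 1$,
  \begin{equation}
    \norm{V(t)}^2 = q(t) \leq q(0) + CR^2 \vartheta^{2p} \vartheta^{-2p} \leq CR^2,
    \qquad 0 \leq t \leq \vartheta^{-1}.
  \end{equation}
  Thus, the polynomial $t \mapsto V(t/\vartheta)$ is bounded by $CR$ on $[0,1]$, and so
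  are its coefficients. This is the claim for $V$.

  The coefficient of $t^i$ in $V(1-t)$ is a fixed linear combination of the coefficients
  of $V$ with indices $i, \dots, p$, so it is bounded by $CR\vartheta^i$. By
  \eqref{eq:E}, the coefficients of $E$ are bounded by
  $C\eps \leq CR\vartheta^{2p}$. The claim for $W(t) = V(1-t) + E(t)$ follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:local}]
  First, Glaeser's inequality \cite{Gla63} holds in the form
  \begin{equation}
  \label{eq:glaeser}
    \norm{\varphi'(u)}^2 \leq 2L\varphi(u), \qquad u \in B.
  \end{equation}
  Indeed, let $\nu$ be a unit vector and $m = \varphi'(u)\nu$. Since
  $\abs{m}/L \leq \rho$ and $\norm{\varphi''} \leq L$, Taylor's theorem gives
  $0 \leq \varphi(u - m\nu/L) \leq \varphi(u) - m^2/(2L)$.

  By \eqref{eq:glaeser}, $\norm{\varphi'(V_k)} \leq C\sqrt{L\Phi/h}$. The point
  $W(\tau_k)$ differs from $V(1-\tau_k)$ by $E(\tau_k)$, and $1 - \tau_k$ is a node.
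  Hence, \eqref{eq:E} implies
  \begin{equation}
  \label{eq:grad}
    \norm{\varphi'\bigl( X(\tau_k) \bigr)} \leq C\sqrt{L\Phi/h} + CL\eps,
    \qquad X \in \{V, W\}.
  \end{equation}

  Fix $X \in \{V,W\}$ and set $F_j(t) = \varphi'\bigl( X^{[j]}(t) \bigr)$ for
  $0 \leq j \leq p$. By Lemma~\ref{lem:slow}, the derivative of order $i \geq 1$ of
  $X^{[j]}$ is bounded by $CR\vartheta^i$ on $[0,1]$. By the chain rule, $F_j^{(2p)}$ is
  a sum of at most $C$ terms, each consisting of $\varphi^{(m+1)}$ applied to $m \geq 1$
  derivatives of $X^{[j]}$ whose orders add up to $2p$. Using \eqref{eq:local}, such a
  term is bounded by $CLR^{1-m} R^m \vartheta^{2p}$. Therefore,
  \begin{equation}
    \max_{[0,1]} \norm{F_j^{(2p)}} \leq CLR\vartheta^{2p} = CL(\Phi/R + \eps).
  \end{equation}
  Since $X^{[j]}$ and $X$ agree to order $j$ at zero, $F_j^{(j)}(0) = F_p^{(j)}(0)$.
  Applying \eqref{eq:fd} to both $F_j$ and $F_p$, and then \eqref{eq:grad}, gives for
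  $j < p$
  \begin{equation}
  \label{eq:fdgrad}
    \norm{ \sum_k \lambda_{jk} F_j(\tau_k) }
    \leq \norm{ \sum_k \lambda_{jk} F_p(\tau_k) } + CL(\Phi/R + \eps)
    \leq C\sqrt{L\Phi/h} + CL(\Phi/R + \eps).
  \end{equation}

  Finally, $\delta\varphi(Y,z) = \varphi'(Y) z + \OO(L\norm{z}^2)$ for $Y, Y+z \in B$.
  The vectors $d_k$ and $z_j$ have norm at most $C\eps$, and $\eps \leq R$ by
  \eqref{eq:theta}. Thus, \eqref{eq:grad} and \eqref{eq:fdgrad} yield
  \begin{equation}
    h\Gamma \leq C\sqrt{hL} \sqrt{\Phi} \, \eps + ChL(\Phi + \eps^2)
            \leq C\sqrt{hL} \, (\Phi + \eps^2).
  \end{equation}
  For small $hL$, the right hand side of \eqref{eq:energy} is at most $-\Phi - \eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
  Semiboundedness gives $\scp{u}{g(tu)} \leq 0$ for all $u$ and $t > 0$. Letting
  $t \to 0$ shows $g(0) = 0$. Hence, $\norm{g(u)} \leq 3LR$ for $\norm{u} \leq 3R$.
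  On this ball, the product rule gives
  $\lVert\varphi^{(j)}\rVert \leq 3R \lVert g^{(j)}\rVert + j \lVert g^{(j-1)}\rVert$.
  Thus, Proposition~\ref{pro:local} applies with $\rho = R$ and with $(2p+4)L$ in place
  of $L$. Since $\norm{u_+} \leq R$, the argument can be repeated with the same bound
  on the time step.
\end{proof}

\begin{remark}
  Let $g$ be semibounded and of class $C^{2p+1}$ near $u_0$, in any Hilbert space. Then
  \eqref{eq:local} holds for small $\rho$ and large $L$. Therefore, conditionally energy
  stable methods for autonomous problems in the sense of \cite{RK20} exist at every
  order, and analyticity is not needed.
\end{remark}

\section{Lipschitz Continuous Operators}
\label{sec:lipschitz}

For semidiscretisations, bounds on higher derivatives in the energy norm deteriorate
under mesh refinement, and numerical fluxes are often not smooth. In this section,
smoothness is replaced by a condition on the size of the dissipation rate.

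\begin{definition}
  A \emph{model dissipation} is a finite sum
  \begin{equation}
  \label{eq:model}
    \psi(u) = \sum_i \bigl( \alpha_i + P_i(u - \bar u) \bigr) \, Q_i(u)^2,
  \end{equation}
  where $\alpha_i \geq 0$, $\bar u \in \HH$, and $P_i, Q_i$ are seminorms on $\HH$.
\end{definition}

This includes $\psi = 0$ and all non-negative quadratic forms. In section~\ref{sec:dg},
$Q_i$ will be a jump and $\alpha_i + P_i$ a wave speed.

\begin{theorem}
\label{thm:lipschitz}
  For every $p \in \N$, there is a constant $c_p > 0$ with the following property.
  Suppose that, on a set containing the states of the step,
  \begin{itemize}
    \item $\psi \leq \varphi \leq \kappa\psi$ for some model dissipation $\psi$ and some
          $\kappa \geq 1$,
    \item $g$ has Lipschitz constant $L$,
    \item and $\sqrt{\varphi}$ has Lipschitz constant $\sqrt{L}$.
  \end{itemize}
  Then the method $\RK$ satisfies \eqref{eq:stable} for $\dt \leq c_p / (\kappa L)$.
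\end{theorem}

\begin{corollary}
\label{cor:conservative}
  Let $g(u) = g_c(u) + Au$, where $g_c$ is conservative with Lipschitz constant $L_c$
  and $A$ is linear, bounded, and semibounded. Then $\RK$ is strongly stable for all
  $u_0 \in \HH$ and $\dt \leq c_p / (L_c + \norm{A})$.
\end{corollary}

\begin{proof}
  Here, $\sqrt{\varphi(u)} = \sqrt{-\scp{u}{Au}}$ is a seminorm bounded by
  $\sqrt{\norm{A}} \norm{u}$. Take $\psi = \varphi$ and $\kappa = 1$ in
  Theorem~\ref{thm:lipschitz}.
\end{proof}

For the proof of Theorem~\ref{thm:lipschitz}, the dissipation at the inaccurate internal
stages of a sweep has to be bounded by the dissipation along the final polynomial.

\begin{lemma}
\label{lem:model}
  Let $\psi$ be a model dissipation, $X$ a polynomial of degree at most $p$, and
  $X^{[j]}$ its truncation to degree $j$. Then
  $\psi\bigl( X^{[j]}(t) \bigr) \leq C \sum_k \psi\bigl( X(\tau_k) \bigr)$
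  for $t \in [0,1]$, where $C$ does not depend on $\psi$.
\end{lemma}

\begin{proof}
  It suffices to consider one term $\psi(u) = (\alpha + P(u - \bar u)) Q(u)^2$. Let
  $\abs{X}_Q$ be the largest $Q$-seminorm of a coefficient of $X$. There is
  $C_0 = C_0(p) \geq 1$ such that every set of $p+1$ nodes contains one with
  $\abs{X}_Q \leq C_0 \, Q(X(\tau_k))$. Hence, this inequality fails for at most $p$
  nodes. Likewise, $\abs{X - \bar u}_P \leq C_0 \, P(X(\tau_k) - \bar u)$ fails for at
  most $p$ nodes. Among the $2p+1$ nodes, there is one at which both hold. For it,
  \[
    \psi\bigl( X^{[j]}(t) \bigr)
    \leq (p+1)^3 \bigl( \alpha + \abs{X - \bar u}_P \bigr) \abs{X}_Q^2
    \leq (p+1)^3 C_0^3 \, \psi\bigl( X(\tau_k) \bigr).
    \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lipschitz}]
  If $Y$ and $Y+z$ are states, the Lipschitz continuity of $\sqrt{\varphi}$ gives
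  \begin{equation}
  \label{eq:sqrt}
    \abs{\delta\varphi(Y,z)} \leq 2\sqrt{L\varphi(Y)} \norm{z} + L\norm{z}^2.
  \end{equation}
  Clearly, $h\varphi(V_k) \leq C\Phi$. By \eqref{eq:E} and the symmetry of the nodes,
  \begin{equation}
    h\varphi\bigl( W(\tau_k) \bigr)
    \leq 2h\varphi\bigl( V(1-\tau_k) \bigr) + 2hL\norm{E(\tau_k)}^2
    \leq C(\Phi + \eps^2).
  \end{equation}
  Using Lemma~\ref{lem:model} and $\psi \leq \varphi \leq \kappa\psi$, it follows that
  $h\varphi\bigl( X^{[j]}(\tau_k) \bigr) \leq C\kappa(\Phi + \eps^2)$ for
  $X \in \{V,W\}$ and all $j,k$. Since $d_k$ and $z_j$ have norm at most $C\eps$,
  \eqref{eq:sqrt} yields $h\Gamma \leq C\sqrt{\kappa hL} \, (\Phi + \eps^2)$. For small
  $\kappa hL$, the right hand side of \eqref{eq:energy} is at most $-\Phi - \eps^2$.
\end{proof}

\begin{remark}
  Consider the Fourier--Galerkin method with wave numbers of modulus at most $K$ for the
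  incompressible Euler or Navier--Stokes equations, i.e.
  $g(u) = -\Pi \operatorname{div}(u \otimes u) + \nu\Delta u$ with the orthogonal
  projection $\Pi$ and $\nu \geq 0$. Then $\varphi(u) = \nu\norm{\nabla u}^2$. If the
  states are bounded by $M$ in the maximum norm, Theorem~\ref{thm:lipschitz} applies
  with $\kappa = 1$ and $L = 2MK + \nu K^2$.
\end{remark}

\begin{remark}
  Theorem~\ref{thm:lipschitz} also holds for $u' = g(t,u)$ if its hypotheses are
  satisfied for each $t$ with the same $L$, $\kappa$, and $\psi$. No regularity in $t$
  is required. Indeed, for the equation $t' = 1$, all residuals and all $z_j$ vanish.
  Hence, the Lipschitz conditions and \eqref{eq:key} are only used for pairs of points
  belonging to the same time. This covers all uniformly bounded, time dependent,
  skew-symmetric linear operators. The obstruction in \cite[Section~3.1]{RK20} does not
  apply, since it concerns methods with a quadrature node that is not repeated.
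\end{remark}

\section{Discontinuous Galerkin Methods and Conservation Laws}
\label{sec:dg}

Consider the scalar conservation law $\partial_t u + \operatorname{div} f(u) = 0$ on a
$d$-dimensional torus, with a locally Lipschitz continuous flux $f$. Take a conforming,
shape regular simplicial mesh with smallest element diameter $\dx$. Let $\HH$ be the
space of piecewise polynomials of degree at most $n$ with the $L^2$ inner product. Each
face $F$ has a unit normal $\nu_F$ pointing from the side $-$ to the side $+$. Write
$[v] = v^+ - v^-$ and $f_F = f \cdot \nu_F$. The standard DG semidiscretisation with
exact integration is \eqref{eq:ode} with
\begin{equation}
\label{eq:dg}
  \scp{g(u)}{v} = \sum_K \int_K f(u) \cdot \nabla v
                  + \sum_F \int_F \fnum_F(u^-, u^+) \, [v],
  \qquad v \in \HH.
\end{equation}
Choosing $v = u$ and applying the divergence theorem gives, as in \cite{JS94},
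\begin{equation}
\label{eq:dg-phi}
  \varphi(u) = \sum_F \int_F \theta_F(u^-, u^+), \qquad
  \theta_F(a,b) = \int_a^b \bigl( f_F(s) - \fnum_F(a,b) \bigr) \, \mathrm{d}s.
\end{equation}
For a constant $\bar u$, put $M = \norm{u_0 - \bar u}_\infty$ and
$I = [\bar u - 2M, \bar u + 2M]$. Two settings are considered, each with a wave
speed $A$.
\begin{enumerate}
  \item[(i)] The dimension, $f$, and $\bar u$ are arbitrary. The Lax--Friedrichs flux
  $\fnum_F(a,b) = \frac12 \bigl( f_F(a) + f_F(b) \bigr) - \frac{A}{2}(b-a)$ is used,
  where $A > 0$ is a Lipschitz constant of $f$ on $I$.
  \item[(ii)] $d = 1$, $\nu_F = 1$, and $f \in C^2(\R)$ with
  $0 < \mu \leq f'' \leq \gamma_0\mu$. The Godunov, Engquist--Osher, or local
  Lax--Friedrichs flux is used. Here, $\bar u$ is the zero of $f'$ and
  $A = \norm{f'(u_0)}_\infty$.
\end{enumerate}

\begin{theorem}
\label{thm:dg}
  In both settings, the method $\RK$ applied to \eqref{eq:dg} satisfies
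  $\norm{u_+}_{L^2} \leq \norm{u_0}_{L^2}$ for every $u_0 \in \HH$ under the CFL
  condition
  \begin{equation}
    A \, \dt \leq c \, \dx.
  \end{equation}
  The constant $c > 0$ depends only on $p$, $n$, $d$, the shape regularity, and, in
  setting~(ii), on $\gamma_0$.
\end{theorem}

No smoothness of the solution is assumed. From now on, $C$ may depend on the same
quantities as $c$. Let $\sigma(a,b) = A$ in setting~(i) and
$\sigma(a,b) = \mu(\abs{a - \bar u} + \abs{b - \bar u})$ in setting~(ii). Since
$\mu M \leq A$ in the latter case, $\sigma \leq 4A$ on $I^2$ in both.

\begin{lemma}
\label{lem:flux}
  On $I^2$, the numerical flux has Lipschitz constant $CA$, the function $\theta_F$
  satisfies
  \begin{equation}
  \label{eq:flux}
    \tfrac{1}{128} \, \sigma(a,b) (b-a)^2 \leq \theta_F(a,b) \leq C \sigma(a,b) (b-a)^2,
  \end{equation}
  and $\sqrt{\theta_F}$ has Lipschitz constant $C\sqrt{A}$.
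\end{lemma}

\begin{proof}
  In setting~(i), $\theta_F$ is $\frac{A}{2}(b-a)^2$ plus the error of the trapezoidal
  rule for $f_F$. This error has modulus at most $\frac{A}{4}(b-a)^2$, which proves the
  lower bound.

  In setting~(ii), put $\hat a = \max\{a, \bar u\}$ and $\hat b = \min\{b, \bar u\}$.
  The three fluxes are
  \[
    \max\bigl\{ f(\hat a), f(\hat b) \bigr\}, \quad
    f(\hat a) + f(\hat b) - f(\bar u), \quad
    \frac{f(a) + f(b)}{2} - \frac{\max\{\abs{f'(a)}, \abs{f'(b)}\}}{2} (b-a).
  \]
  They are E-fluxes \cite{Osh84}, i.e. $(b-a)\bigl( f(s) - \fnum(a,b) \bigr) \geq 0$ for
  $s$ between $a$ and $b$. Let $m = \max\{\abs{a - \bar u}, \abs{b - \bar u}\}$, so that
  $\abs{b-a} \leq 2m$. Let $J$ be the quarter of the interval between $a$ and $b$ that is
  adjacent to an end point attaining $m$. On $J$, one has $\abs{s - \bar u} \geq m/2$.
  Hence, $f - \fnum(a,b)$ has one sign on $J$ and is monotone there with slope of modulus
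  at least $\mu m/2$. This gives
  $\theta_F \geq \mu m \abs{J}^2/4 = \mu m (b-a)^2/64$, and the lower bound follows from
  $\sigma \leq 2\mu m$.

  In both settings, the formulas show $\abs{\nabla\fnum_F} \leq C\sigma$ almost
  everywhere on $I^2$. If $a'$ and $b'$ lie between $a$ and $b$, then
  $\sigma(a',b') \leq 2\sigma(a,b)$. By consistency, it follows that
  \[
    \abs{f_F(s) - \fnum_F(a,b)} = \abs{\fnum_F(s,s) - \fnum_F(a,b)}
    \leq C\sigma(a,b)\abs{b-a}
  \]
  for $s$ between $a$ and $b$. This proves the upper bound in \eqref{eq:flux}. Moreover,
  $\partial_b\theta_F = f_F(b) - \fnum_F - (b-a)\partial_b\fnum_F$, and similarly for
  $\partial_a\theta_F$. Thus, $\abs{\nabla\theta_F} \leq C\sigma\abs{b-a}$. By the lower
  bound, $\abs{\nabla\sqrt{\theta_F}} \leq C\sqrt{\sigma} \leq C\sqrt{A}$ almost
  everywhere. Since $\sqrt{\theta_F}$ is continuous, and locally Lipschitz continuous
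  off the diagonal, the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dg}]
  If $M = 0$, then $u_+ = u_0$. Otherwise, let
  $D = \{ u \in \HH : \norm{u - \bar u}_\infty \leq 2M \}$. The flux $f$ has Lipschitz
  constant $CA$ on $I$, and $g(\bar u) = 0$. The standard inverse and trace inequalities
  on each element, applied to \eqref{eq:dg}, give
  \begin{equation}
    \norm{g(u) - g(v)} \leq \frac{CA}{\dx} \norm{u - v}, \qquad
    \norm{g(u)}_\infty \leq \frac{CAM}{\dx}, \qquad u, v \in D.
  \end{equation}
  By Lemma~\ref{lem:ball} with the maximum norm and $\rho = M$, all states lie in $D$ if
  $c$ is small.

  By \eqref{eq:dg-phi}, $\sqrt{\varphi(u)}$ is the $L^2$ norm of
  $\sqrt{\theta_F(u^-,u^+)}$ on the union of the faces. Lemma~\ref{lem:flux} and the trace
  inequality show that $\sqrt{\varphi}$ has Lipschitz constant $C\sqrt{A/\dx}$ on $D$.
  Finally,
  \begin{equation}
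    \psi(u) = \frac{1}{128} \sum_F \int_F \sigma(u^-, u^+) \, [u]^2
  \end{equation}
  is a model dissipation. It is a quadratic form in setting~(i), and it has one term of
  the form \eqref{eq:model} for each interface in setting~(ii). By \eqref{eq:flux},
  $\psi \leq \varphi \leq C\psi$ on $D$. Hence, Theorem~\ref{thm:lipschitz} applies with
  $\kappa = C$ and $L = CA/\dx$.
\end{proof}

\begin{remark}
  If $f$ is globally Lipschitz continuous in setting~(i), one value of $\dt$ works for
  all steps. In general, $A$ is updated in each step as usual. On a fixed mesh, the
  $L^2$ bound controls the maximum norm. Thus, the time steps can be kept bounded away
  from zero, and every final time is reached.
\end{remark}

\section{Summary and Discussion}
\label{sec:summary}

Explicit Runge--Kutta methods of every order have been constructed that are strongly
stable for all smooth semibounded operators, cf.\ Theorems~\ref{thm:order}
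and~\ref{thm:smooth}. For conservative operators and for common types of dissipation,
the time step is restricted by a Lipschitz constant only, cf.\
Theorem~\ref{thm:lipschitz}. As a consequence, the $L^2$ estimate of Jiang and Shu holds
for fully discrete, explicit DG schemes of any order under a standard CFL condition,
cf.\ Theorem~\ref{thm:dg}. Thus, the semidiscretisation need not be modified to obtain
strong stability. The required dissipation can be supplied by a fixed Butcher tableau.

There is no conflict with the negative results of \cite{Ran21}. The methods $\RK$
integrate backwards in time within each step, so they have negative coefficients and are
not SSP schemes.

The results have some limitations. The time step in Theorem~\ref{thm:smooth} involves
higher derivatives, and no bound in terms of the Lipschitz constant alone is claimed for
arbitrary semibounded operators. Only quadratic energies are treated, and the estimate
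for DG schemes is global rather than cellwise. Finally, neither the number of stages nor
the constants $c_p$ have been optimised, and the constants produced by the proofs are
small. It would be interesting to know whether the correction of
section~\ref{sec:construction} can be made cheap enough to compete with relaxation
methods in practice.

\end{document}
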